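# Arbitrarily Many Coherent States of Two-dimensional Josephson Junction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase locking in $N\times M$ arrays of Josephson junctions with cell inductance $l_0$ and a resistive–inductive load. We prove that a multi-valued *I–V* curve requires neither capacitance, nor disorder, nor a minimal inductance. For every $l_0>0$, a sufficiently wide array has exponentially many (in $N$) stable coherent states at one suitably chosen bias, flux and load. Their output powers fill the range from zero to the ideal value to any prescribed resolution. For large $l_0$ we treat every array size, overcritical bias and load. In the self-inductance model the number of flux patterns carrying a stable coherent state then lies between $(cl_0)^{N(M-1)}$ and $(Cl_0)^{N(M-1)}$, with size-independent constants. For generic loads the voltages fill a band with gaps of order $1/l_0$ at most.

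## 1. Introduction

Phase-locked Josephson arrays can serve as tunable microwave sources [1,2], but their power depends on which locked state they occupy. Krech and Platov [3] simulated loaded two-dimensional arrays with $N\le4$ rows and $M\le6$ columns. They found that a high-power and a low-power coherent state can coexist at one bias. In their simulations this required $l_0>1$ and a critical current spread above about 3%.

Later analytical work dealt mainly with the stability of the in-phase state [4] and with its response to flux [5] and disorder [6]. The closest result is that of Basler, Krech and Platov [7]. By perturbation theory for $l_0\ll1$, they obtained in-phase and anti-phase states of a $2\times2$ array and flux-driven transitions between them. The rigorous theory surveyed in [8] concerns series arrays without loops. Its large families of rotating waves are permuted copies of one solution and share one voltage. The row-switched branches of [9] occur for underdamped junctions and leave some rows in the zero-voltage state. We know of no earlier count of the coherent states of a loaded inductive array, and of no determination of the powers they can deliver.

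This work addresses both questions, with proofs for the full circuit equations. Section 3 counts the states at large inductance. Section 4 shows that the threshold $l_0\approx1$ disappears in wide arrays, and that the two power levels of [3] give way to a whole range of them.

Several tools are borrowed. Averaging a load into a mean-field phase coupling follows [10,11], and size-independent continuation in the maximum norm follows [12]. The profiles in Section 4 are the static solutions of Owen and Scalapino [13], whose stability at fixed pinning strength is studied in [14]. Static phase kinks on a running background are known from cavity-driven junction stacks [15]. The new point in Section 4 is that the self-consistent profiles are stable for every degree of coherence at one common ratio of the parameters.

## 2. Circuit Equations and the Ideal Coherent State

Junctions are labelled by a row $a=1,\dots,N$ and a column $k=1,\dots,M$. We put $(D\phi)_{a,k}=\phi_{a,k+1}-\phi_{a,k}$ for $k<M$. The average over all junctions is $\langle\cdot\rangle$, and $\Pi u=u-\langle u\rangle$. The norm $\|\cdot\|$ is the maximum norm, so $\|D\|,\|D^T\|\le2$. Products and functions of vectors are taken componentwise.

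We use the units of [3], with zero capacitance and a common $I_cR_n$ product:

$$\dot\phi+\sin\phi=(i_b-J-D^TI)/i_c,\tag{1}$$

$$D\phi=f+l_0\mathcal L I,\tag{2}$$

$$L\dot J+RJ=\langle\dot\phi\rangle .\tag{3}$$

Here $i_c$, $I$ and $f$ are the vectors of critical currents, loop currents and external cell fluxes. The load current $MJ$ is shared equally by the columns. For a load $r_s,l_s$ we have $R=Mr_s/N$ and $L=Ml_s/N$.

The matrix $\mathcal L$ is symmetric and positive definite with unit diagonal, and we set $\mu=\|\mathcal L^{-1}\|$. Its off-diagonal entries describe shared branches and mutual inductances. In the self-inductance model $\mathcal L=1$, each row is the multi-junction interferometer of [3].

A *coherent state* is a solution with $\phi(t+T)=\phi(t)+2\pi$ and $J(t+T)=J(t)$. We attach three quantities to it:

- its voltage per row, $V=2\pi/T$;
- its output power per junction $P$, which is $R$ times the variance of $J$ in time;
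- its *flux pattern*, the integer vector nearest to the time average of $D\phi/2\pi$.

*Stable* means exponentially orbitally stable. A stable state persists under small changes of the parameters, so it lies on a branch of the *I–V* curve.

We shall use the mean phase $s$ as independent variable and write a prime for $d/ds$. All stable states will be obtained from the following standard lemma.

**Lemma 1.** Let $y=(y_1,y_2)$, with $\|y\|=\max_p\|y_p\|$, obey $y_p'=A_py_p+G_p(s,y)$, where $G_p$ is $C^1$ and $2\pi$-periodic in $s$. Suppose that $\|e^{sA_p}\|\le C_0e^{-\gamma_ps}$ for $s\ge0$, with $\gamma_p>0$. Suppose also that, for $\|y\|\le b$ and some $b_0<b$,

$$\|\partial_yG_p\|\le\frac{\gamma_p}{2C_0},\qquad \|G_p(s,0)\|\le\frac{b_0\gamma_p}{2C_0}.$$

Then this ball contains exactly one $2\pi$-periodic solution. It satisfies $\|y\|\le b_0$ and is exponentially stable. Changing each $G_p$ by at most $b_1\gamma_p/2C_0$, within these hypotheses, moves it by at most $b_1$.

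*Proof.* The map $y_p\mapsto\int_{-\infty}^se^{(s-\sigma)A_p}G_p(\sigma,y(\sigma))\,d\sigma$ is a contraction of ratio $1/2$ on periodic functions with values in the ball. This gives everything except stability. For the variational equation, the Duhamel operator has norm at most $3/4$ in the norm $\sup_{s\ge0}e^{\gamma s/3}\|\delta y(s)\|$, where $\gamma=\min_p\gamma_p$. ∎

The *ideal state* has $i_c=1$, $f=0$ and all phases equal to $s$. With $g(s)=i_b-\sin s$ and $v=g-J$, it obeys

$$LJ'=1-RJ/v.\tag{4}$$

The next lemma gives its stability at any coupling strength. For weak coupling see [10].

**Lemma 2.** For $i_b>1$ and $R,L>0$, Eq. (4) has a unique periodic solution $J_0$ with $0<J_0<g$. It is analytic in the parameters, and

$$\lambda:=\oint\frac{\cos s}{v}\,ds=\frac LR\oint\frac{J_0'^2}{J_0}\,ds>0.$$

*Proof.* The function $0$ is a subsolution, and $g$ minus a small constant is a supersolution. The right side of (4) has $J$-derivative $-Rg/v^2<0$. This gives existence and uniqueness, and analyticity follows from the implicit function theorem.

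Now use $\cos s=-v'-J_0'$ and $1/v=(1-LJ_0')/(RJ_0)$. The identity follows because $\oint v'/v=\oint J_0'/J_0=0$. Finally, $J_0$ is not constant, since $J_0'\equiv0$ would force $J_0=g/(1+R)$. ∎

## 3. Coherent States of Arrays with Large Cell Inductance

**Theorem 1.** Fix $i_b>1$ and $R,L>0$. There are positive constants $c,C,\delta,l_*$, depending only on these three numbers, with the following properties. Let $N\ge1$, $M\ge2$, $\|i_c-1\|\le\delta$ and $l_0\ge l_*\mu$, and let $f$ be arbitrary.

(i) Every integer vector $n$ with $\|2\pi n-f\|\le cl_0/\mu$ is the flux pattern of a stable coherent state.

(ii) The number $\mathcal N$ of patterns that carry a stable coherent state satisfies

$$\Big(\frac{cl_0}{2\pi\mu}\Big)^{N(M-1)}\le\mathcal N\le(Cl_0)^{N(M-1)}.$$

(iii) Suppose that $L$ lies outside a certain discrete subset of $(0,\infty)$, which depends on $i_b$ and $R$. Then there is an interval of length $c$, every point of which is within $C\mu/l_0$ of the voltage of a stable coherent state.

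In this section all $O$-constants depend only on $i_b,R,L$.

*Proof of (i).* Choose an integer vector $n^*$ with $Dn^*=n$, and write $\phi=2\pi n^*+s+\theta$ with $\langle\theta\rangle=0$. By (2),

$$-D^TI=d-\frac1{l_0}D^T\mathcal L^{-1}D\theta,\qquad d=-\frac1{l_0}D^T\mathcal L^{-1}(2\pi n-f).\tag{5}$$

Thus trapped flux acts as an extra bias $d$ with zero row sums. Write (1) as $\dot\phi=i_b-J-\sin\phi+u$. For bounded $\theta$ and $J$, the term $u$ and its first derivatives are $O(\varepsilon)$, where $\varepsilon=\delta+\|d\|+\mu/l_0$. The equations become

$$\theta'=\frac{\Pi\,(u-\sin(s+\theta))}{W},\qquad LJ'=1-\frac{RJ}{W},\tag{6}$$

where $W=\dot s=i_b-J-\langle\sin(s+\theta)\rangle+\langle u\rangle$.

For $u=0$, the linearization at $\theta=0$, $J=J_0$ is diagonal:

$$\theta'=-\frac{\cos s}{v}\,\theta,\qquad \delta J'=-\frac{Rg}{Lv^2}\,\delta J.$$

Both coefficients have negative mean, the first by Lemma 2. Multiplying $\theta$ and $\delta J$ by suitable positive periodic functions makes them negative constants.

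The remaining terms are built from smooth componentwise functions and from averages, which have norm one. They are therefore $O(\varepsilon)$ at the origin and have derivative $O(b+\varepsilon)$ on a ball of radius $b$, uniformly in $N$ and $M$. For small $b$ and $\varepsilon$, Lemma 1 yields a stable state with $\|\theta\|+|J-J_0|=O(\varepsilon)$. Its pattern is $n$, because $\|D\theta\|<\pi$. Since $\|d\|\le2\mu\|2\pi n-f\|/l_0$, (i) follows.

*Proof of (ii).* For large $l_*$, part (i) allows at least $cl_0/(2\pi\mu)$ integers in each cell. This is the lower bound.

For the upper bound, average (1) and (3) over a period of any coherent state:

$$i_c\,(V+\overline{\sin\phi})=i_b-V/R-D^T\bar I.$$

Averaging over the junctions bounds $V$, and therefore $\|D^T\bar I\|\le C_1$. By (2), the unit cube centred at the pattern lies in the set

$$\{x:\ \|D^T\mathcal L^{-1}(2\pi x-f)\|\le C_1l_0+4\pi\mu\}.$$

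The map sending $I$ to the first $M-1$ entries of each row of $D^TI$ is triangular with determinant $\pm1$. Also $\det\mathcal L\le1$ by Hadamard's inequality. The set thus has volume at most $(C_1l_0/\pi+4\mu)^{N(M-1)}$. The cubes have disjoint interiors and $\mu\le l_0/l_*$, so the bound follows.

*Proof of (iii).* First put $i_c=1$, delete the term containing $\theta$ from (5), and let $d$ be any small vector with zero row sums. Then $W=g-J+O(\|d\|^2)$, and (6) gives

$$J-J_0=O(\|d\|^2),\qquad\theta=\xi(s)\,d+O(\|d\|^2),$$

where $\xi$ is the periodic solution of $v\xi'+\xi\cos s=1$. It follows that

$$W=g-J+u_2+O(\|d\|^3),\qquad u_2=\tfrac12\langle d^2\rangle\,\xi^2\sin s .$$

Up to $O(\|d\|^3)$, the changes of $J$ and of $T=\oint ds/W$ satisfy

$$\frac LR\,\delta J'+\frac g{v^2}\,\delta J=\frac{J_0u_2}{v^2},\qquad \delta T=-\oint\frac{u_2-\delta J}{v^2}\,ds.$$

Let $p$ be the periodic solution of $-(L/R)v^2p'+gp=1$. Integration by parts gives $\oint\delta J/v^2=\oint pJ_0u_2/v^2$. Hence

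$$\delta T=-\tfrac12\Gamma\langle d^2\rangle+O(\|d\|^3),\qquad\Gamma=\oint(1-pJ_0)\frac{\xi^2}{v^2}\sin s\,ds.\tag{7}$$

The number $\Gamma$ is analytic in $L>0$. We show that it is nonzero for small $L$.

Evaluating the equations for $J_0$ and $p$ at the extrema of $J_0-g/(1+R)$ and of $p-1/g$ shows that both differences are $O(L)$ as $L\to0$. So $v\to Rg/(1+R)$ and $1-pJ_0\to R/(1+R)$ uniformly. Moreover,

$$(1-e^{-\lambda})\,\xi(s)=\int_{s-2\pi}^s\exp\Big(-\int_\sigma^s\frac{\cos}{v}\Big)\frac{d\sigma}{v(\sigma)}$$

tends to a positive multiple of $g(s)^{1+1/R}$. Therefore $(1-e^{-\lambda})^2\Gamma$ tends to a positive multiple of $\oint g^{2/R}\sin s\,ds$. This integral is negative, because $g$ decreases with $\sin s$. The zeros of $\Gamma$ thus form a discrete set, which we exclude.

Take $d=\sigma d^0$, where $d^0$ has zero row sums and entries $\pm1$, with one zero per row if $M$ is odd. Then $\langle(d^0)^2\rangle\ge2/3$. As $\sigma$ runs from $0$ to a small fixed $\sigma_0$, Eq. (7) shows that $T$ sweeps an interval of length at least $|\Gamma|\sigma_0^2/4$. Restoring $i_c$ changes $T$ by $O(\delta)$, by Lemma 1. For small $\delta$ an interval of fixed length is therefore still swept.

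Each such $d$ equals $-D^TI$ for some $I$. Let $n$ be the integer vector nearest to $(f+l_0\mathcal LI)/2\pi$. The bias that (5) assigns to $n$ differs from $d$ by at most $2\pi\mu/l_0$. Making this replacement and restoring the deleted term changes $T$ by $O(\mu/l_0)$, again by Lemma 1. ∎

The proof also describes the flux hysteresis. Let $\mathcal L=1$ and let the flux be uniform. The state with $n=0$ continues from $f=0$ up to $|f|=cl_0$, that is, through many flux periods. By the proof of (ii), it cannot continue beyond a larger constant times $l_0$.

## 4. Coherent States of Wide Arrays (any $l_0>0$)

Now take $\mathcal L=1$, identical junctions and uniform flux. Let $P_{id}$ and $V_{id}$ be the power and voltage of the ideal state at the same bias and load.

**Theorem 2.** Let $l_0>0$, $R>0$, $\Delta\in(0,1)$ and an integer $q\ge1$ be given. There are $F,X,M_0>0$ with the following properties. Let $N\ge1$ and $M\ge M_0$, and put

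$$Y=\frac1{1+R+\mathrm iX},\quad \omega=\frac{l_0|Y|M^2}{4F^2},\quad i_b=\frac{1+R}R\,\omega,\quad L=\frac X\omega,\quad f=\frac FM .$$

(i) Every interval of length $\Delta$ in $[0,1]$ contains the relative powers $P/P_{id}$ of at least $q^N$ distinct stable coherent states.

(ii) The voltages of these states satisfy, uniformly in $N$,

$$V_{id}-V=\frac{R\,\mathrm{Re}\,Y}{2(1+R)\,\omega}\Big(1-\frac P{P_{id}}\Big)+O(\omega^{-2}).$$

Choosing $\Delta$ small and $M$ large thus produces arbitrarily many branches of the *I–V* curve at one bias. The proof has four steps.

### The slow phase equation

Put $\varepsilon=1/\omega$, $\phi=s+\theta$ with $\langle\theta\rangle=0$, $J=i_b/(1+R)+j$, and $Q(\theta)=D^T(D\theta-f)/l_0$. Equations (1)–(3) become

$$\theta'=-\varepsilon\,\frac{\Pi\sin\phi+Q(\theta)}{1-\varepsilon(j+\langle\sin\phi\rangle)},\qquad Xj'=-\frac{(1+R)j+\langle\sin\phi\rangle}{1-\varepsilon(j+\langle\sin\phi\rangle)}.\tag{8}$$

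We work in a region where $\|D\theta-f\|$ and $|j|$ are bounded. There the remainders in (9) and (10) below, and their first derivatives, are bounded in the maximum norm with constants independent of $N$ and $M$. Indeed, only averages, smooth componentwise functions and the bounded matrices $D,D^T$ occur.

Introduce $\zeta$ and $w$ by

$$\theta=\zeta+\varepsilon\Pi\mathsf C,\qquad j=-\mathrm{Im}(Yze^{\mathrm is})+w,$$

where $\mathsf C=\cos(s+\zeta)$, $\mathsf S=\sin(s+\zeta)$ and $z=\langle e^{\mathrm i\zeta}\rangle$. Expanding (8) gives

$$\zeta'=-\varepsilon Q-\varepsilon^2\Big[\Pi(\mathsf SQ)+\frac{D^TD\mathsf C}{l_0}+\Pi(\mathsf C\,\Pi\mathsf C)+(\Pi\mathsf S+Q)(j+\langle\mathsf S\rangle)\Big]+O(\varepsilon^3),\tag{9}$$

with $Q=Q(\zeta)$ and $j+\langle\mathsf S\rangle=\mathrm{Im}((1-Y)ze^{\mathrm is})+w$.

Average the bracket over $s$ at fixed $\zeta$ and $w=0$. The terms containing $Q$ or $D$ have mean zero. The other two have means $-\frac12\Pi\,\mathrm{Re}(ze^{-\mathrm i\zeta})$ and $\frac12\Pi\,\mathrm{Re}((1-Y)ze^{-\mathrm i\zeta})$. The oscillating part is removed by shifting $\zeta$ by $-\varepsilon^2$ times its periodic antiderivative in $s$. Since $\zeta'=O(\varepsilon)$, this creates only $O(\varepsilon^3)$ terms.

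Write $Y=-\mathrm i|Y|e^{\mathrm i\alpha}$, where $\tan\alpha=(1+R)/X$, and put

$$\Lambda=2F^2,\qquad\gamma_0=\frac{\varepsilon}{l_0M^2}=\frac{\varepsilon^2|Y|}{2\Lambda},\qquad w=\sqrt\varepsilon\,\tilde w.$$

For $|\tilde w|\le1$ we obtain

$$\begin{aligned}\zeta'&=\gamma_0\big[-M^2D^T(D\zeta-F/M)+\Lambda\,\Pi\,\mathrm{Im}(e^{\mathrm i\alpha}ze^{-\mathrm i\zeta})+O(\sqrt\varepsilon)\big],\\ \tilde w'&=-\frac{1+R}X\,\tilde w+O(\sqrt\varepsilon).\end{aligned}\tag{10}$$

### Self-consistent phase profiles

For $\alpha=0$, the equilibrium condition in (10) is a discretization of

$$\partial_x^2\zeta_a=\Lambda r\sin\zeta_a,\qquad\partial_x\zeta_a(\pm\tfrac12)=F,\qquad r=\frac1N\sum_a\int_{-1/2}^{1/2}\cos\zeta_a\,dx .\tag{11}$$

First regard $r>0$ as a free parameter. We seek an increasing solution that runs from $-\tau$ to $2\pi n+\tau$, with $n$ an integer and $0<\tau<\pi$. Its first integral is

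$$(\partial_x\zeta)^2=\frac{4\Lambda r}m\Big(1-m\cos^2\frac\zeta2\Big),\qquad0<m<1,$$

and it satisfies $\zeta(-x)=2\pi n-\zeta(x)$.

Let $K$ and $E$ be the complete elliptic integrals with parameter $m$. The mean of $\cos\zeta$ over one spatial period is

$$\rho(m)=\frac{2(K-E)}{mK}-1<1.$$

Put $\nu=n/F$ and $B_p=\int_0^\tau\cos^p\!\zeta\,(1-m\cos^2\frac\zeta2)^{-1/2}d\zeta$. The boundary condition and the unit length of the interval give

$$\cos^2\frac\tau2=\frac1m-\frac1{8r},\qquad\sqrt{\frac{2r}m}=2\nu K+\frac{B_0}F.\tag{12}$$

The row contributes to the mean field the amount

$$U=\int\cos\zeta\,dx=\frac{2\nu K\rho+B_1/F}{2\nu K+B_0/F}.$$

**Lemma 3.** The function $\rho$ takes every value in $(0,1)$, and for $0<m<1$

$$\text{(a)}\quad\frac m8<\rho<\frac m{8(1-m)},\qquad\qquad\text{(b)}\quad\frac d{dm}\ln\frac\rho{mK^2}<0.$$

*Proof.* The formulas $dK/dm=(E-(1-m)K)/(2m(1-m))$ and $dE/dm=(E-K)/2m$ yield

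$$\frac{d\ln K}{dm}=\frac{1-\rho}{4(1-m)},\qquad\frac{d(m\rho)}{dm}=\frac{m(1-\rho)^2}{4(1-m)}.\tag{13}$$

The arithmetic–geometric mean expansion [16] states that $(K-E)/K=\frac12\sum_{i\ge0}2^ic_i^2$, with $c_0^2=m$, $c_1=\frac12(1-\sqrt{1-m})$ and all $c_i>0$. Write $m=4t/(1+t)^2$ with $0<t<1$. The expansion gives

$$\rho>2c_1^2/m=t/2>m/8.$$

Integrating the second equation of (13), with $0<\rho<1$, gives the upper bound in (a). Hence $\rho\to0$ as $m\to0$. Also $\rho\to1$ as $m\to1$, since $K\to\infty$.

By (13), the derivative in (b) equals

$$\frac{m(1+\rho)(1+3\rho)-8\rho}{4m\rho(1-m)}.$$

The numerator is convex in $\rho$. At $\rho=t/2$ it is less than $m(1+t)^2-4t=0$, and at $\rho=1$ it equals $8(m-1)<0$. It is therefore negative in between. ∎

Fix $r_0\in(0,1)$. Choose $m_0$ with $\rho(m_0)=r_0$, and $\nu_0>0$ with $r_0=2\nu_0^2m_0K(m_0)^2$. By Lemma 3(a), the first equation of (12) defines $\tau\in(0,\pi)$ smoothly near $(m_0,r_0)$. This is the reason for the choice $\Lambda=2F^2$: it works for all $r_0$ at once.

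At $1/F=0$ the second equation of (12) reads $r=2\nu^2mK^2$, and $mK^2$ has positive derivative. The implicit function theorem makes $m$ and $U$ smooth functions of $(r,\nu,1/F)$ near $(r_0,\nu_0,0)$. At that point $U=r_0$, and Lemma 3(b) gives

$$\partial_rU=\frac{d\ln\rho/dm}{d\ln(mK^2)/dm}<1.$$

So for every small $\Delta_1>0$ there are $\kappa\in(0,1)$ and a neighbourhood of $(\nu,1/F)=(\nu_0,0)$ on which:

- $\partial_rU\le\kappa$ for $|r-r_0|\le\Delta_1$;
- $U-r$ is positive at $r=r_0-\Delta_1$ and negative at $r=r_0+\Delta_1$.

For all large $F$ this neighbourhood contains $q$ points $(n/F,1/F)$ with integer $n$. Assign any one of these $q$ integers, $n_a$, to each row $a$. The row average of $U-r$ still changes sign, so it has a zero. This yields $q^N$ solutions of (11) with $|r-r_0|\le\Delta_1$. For fixed $F$, their profiles belong to a compact family that does not depend on $N$.

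### Stability of the profiles

For one profile let $\mathcal T=-\partial_x^2+\Lambda r\cos\zeta$ with Neumann conditions. Let $\chi>0$ be its principal eigenfunction and $\lambda_{\mathcal T}$ the corresponding eigenvalue. The positive function $\partial_x\zeta$ is annihilated by the differential expression of $\mathcal T$. Green's identity therefore gives

$$\lambda_{\mathcal T}\int\chi\,\partial_x\zeta\,dx=\Lambda r\sin\tau\,\big[\chi(\tfrac12)+\chi(-\tfrac12)\big]>0.$$

By compactness, $\lambda_{\mathcal T}\ge2\lambda_0>0$ on the whole family.

Differentiating the boundary value problem in $r$ at fixed $n$ gives $\mathcal T\partial_r\zeta=-\Lambda\sin\zeta$. Hence

$$\Lambda\int\sin\zeta\;\mathcal T^{-1}\sin\zeta\,dx=\partial_rU\le\kappa.\tag{14}$$

Now sample the profiles at $x_k=(k-\frac12)/M-\frac12$ to obtain a vector $\zeta^*$. By the reflection symmetry, $z^*=\langle e^{\mathrm i\zeta^*}\rangle$ is real, and $z^*=r+O(1/M)$. By Taylor's formula, the bracket in (10), with $\alpha=0$ and without its remainder, is $O(1/M)$ at $\zeta^*$. This includes the end sites, where the boundary condition is approximated by a centred difference.

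The Jacobian of that bracket is $-\mathcal H$, where

$$\mathcal Hu=\mathcal T_Mu-\Lambda\cos\zeta^*\langle u\cos\zeta^*\rangle-\Lambda\sin\zeta^*\langle u\sin\zeta^*\rangle,$$

$$\mathcal T_M=M^2D^TD+\Lambda z^*\operatorname{diag}(\cos\zeta^*).$$

The matrix $\mathcal H$ is symmetric and annihilates constants.

**Lemma 4.** There are $C_0,\lambda_1>0$, independent of $N$ and of large $M$, such that $\|e^{-t\mathcal H}u\|\le C_0e^{-\lambda_1t}\|u\|$ whenever $\langle u\rangle=0$ and $t\ge0$.

*Proof.* The sampled eigenfunctions satisfy $\mathcal T_M\chi\ge\lambda_0\chi$ componentwise for large $M$. The off-diagonal entries of $\mathcal T_M$ are nonpositive, so $e^{-t\mathcal T_M}$ preserves order. Consequently

$$\|e^{-t\mathcal T_M}\|\le C_2e^{-\lambda_0t}.\tag{15}$$

In particular, $\mathcal T_M\ge\lambda_0$ as a symmetric matrix, and $\|\mathcal T_M^{-1}\|$ is bounded. Thus $\mathcal T_M^{-1}\sin\zeta^*$ differs from the sampled $\mathcal T^{-1}\sin\zeta$ by $O(1/M)$. By (14), there is $\kappa_1\in(0,1)$ such that, for large $M$,

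$$\Lambda\langle\sin\zeta^*\,\mathcal T_M^{-1}\sin\zeta^*\rangle\le\kappa_1.$$

The reflection $k\mapsto M+1-k$ commutes with $\mathcal H$. Under it $\cos\zeta^*$ is even and $\sin\zeta^*$ is odd. For odd $u$, the Cauchy–Schwarz inequality gives

$$\langle u\,\mathcal Hu\rangle\ge(1-\kappa_1)\langle u\,\mathcal T_Mu\rangle\ge(1-\kappa_1)\lambda_0\langle u^2\rangle.$$

For even $u$ of mean zero, use $\mathcal T_M1=\Lambda z^*\cos\zeta^*$ to obtain

$$\langle u\,\mathcal Hu\rangle=\min_{\sigma\in\mathbb R}\langle(u-\sigma)\,\mathcal T_M(u-\sigma)\rangle\ge\lambda_0\langle u^2\rangle.$$

So the root mean square of $e^{-t\mathcal H}u$ is at most $e^{-\lambda_1t}\|u\|$, with $\lambda_1=(1-\kappa_1)\lambda_0<\lambda_0$. The two mean-field terms of $\mathcal He^{-t\mathcal H}u$ then have maximum norm at most $2\Lambda e^{-\lambda_1t}\|u\|$. Duhamel's formula and (15) finish the proof. ∎

### Return to the circuit

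Choose finitely many values $r_0$ and a small $\Delta_1$ such that every interval of length $\Delta$ in $[0,1]$ contains one of the sets $\{r^2:|r-r_0|\le2\Delta_1\}$. Fix an $F$ that is large enough for all of them.

The explicit terms of (10) are unchanged when a constant is added to $\zeta$. We may therefore apply Lemma 1 with

$$y_1=\zeta-\Pi\zeta^*,\quad y_2=\tilde w,\quad A_1=-\gamma_0\mathcal H,\quad A_2=-(1+R)/X.$$

On a ball of radius $b$, the term $G_1/\gamma_0$ is $O(\alpha+1/M+\sqrt\varepsilon)$ at the origin and has derivative $O(b+\alpha+\sqrt\varepsilon)$. The term $G_2$ and its derivative are $O(\sqrt\varepsilon)$. The constants in Lemma 4, and those multiplying $b$ and $\alpha$, do not depend on $X$.

First choose $b\le\Delta_1/2$ small. Then choose $X$ large, so that $\alpha$ is small. Finally choose $M_0$ large, so that $1/M$ and $\varepsilon$ are small. Lemma 1 now gives a stable coherent state within $b$ of each profile.

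For small $b$ and large $M$, the phase drop across row $a$ stays strictly between $2\pi n_a$ and $2\pi(n_a+1)$. Different assignments $(n_a)$ therefore carry different loop currents and are distinct states.

It remains to compute $P$ and $V$. Integrating (9) over a period gives $\oint Q\,ds=O(\varepsilon)$. Since $Q$ varies by only $O(\varepsilon)$ during a period, $Q=O(\varepsilon)$ and hence $\zeta'=O(\varepsilon^2)$. Thus $z$ is constant up to $O(\varepsilon^2)$. The second equation of (10) gives $w=O(\varepsilon)$. It follows that

$$P=\tfrac12R|Y|^2|z|^2+O(\varepsilon).$$

The time averages of (1) and (3) give $V=\omega-\frac R{1+R}\overline{\langle\sin\phi\rangle}$. To evaluate the last average, use

$$\langle\sin\phi\rangle=\langle\mathsf S\rangle+\varepsilon\langle\mathsf C\,\Pi\mathsf C\rangle+O(\varepsilon^2),\qquad \omega\,\frac{dt}{ds}=1+\varepsilon(j+\langle\mathsf S\rangle)+O(\varepsilon^2).$$

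The result is

$$\overline{\langle\sin\phi\rangle}=\frac\varepsilon2\big[(1-|z|^2)+|z|^2\,\mathrm{Re}(1-Y)\big]+O(\varepsilon^2)=\frac\varepsilon2\big(1-|z|^2\,\mathrm{Re}\,Y\big)+O(\varepsilon^2).$$

The same formulas hold for the ideal state, with $z=1$. Hence $P/P_{id}=|z|^2+O(\varepsilon)$, and (ii) follows. Since $\big||z|-r_0\big|\le\frac32\Delta_1+O(1/M)$, part (i) follows for large $M_0$. ∎

## 5. Conclusions

The coexistence of coherent states seen in [3] is part of a much larger multistability. At large cell inductance, trapped flux produces exponentially many stable states for every array size, overcritical bias and resistive–inductive load. In the self-inductance model their number of flux patterns is determined up to a constant factor per cell. In wide arrays no threshold in $l_0$ remains. Rows can carry different numbers of phase turns, and stable states occur arbitrarily close to every power between zero and the ideal value. A measured power below the ideal one therefore need not indicate a loss of phase locking or a spread of the junction parameters.

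The results have the following limits. We have not evaluated $l_*$ or $M_0$, so the theorems do not certify the particular parameters simulated in [3]. Theorem 1 allows a general inductance matrix, but its threshold grows with $\mu$. Theorem 2 uses the self-inductance model, a high bias and a large load reactance. Its extension to shared horizontal branches and to strongly coupled loads remains open.
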